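\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Acceleration of the Chaplygin sleigh]{On the Acceleration of the Chaplygin Sleigh Under Periodic Motion of Internal Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies a Chaplygin sleigh carrying masses that move periodically relative to it, and asks when its energy tends to infinity. For an open and dense set of mass motions, we show that the sign of one explicit number decides the question, and that the energy of an accelerating motion grows either like $t$ or like $t^4/\log^2t$. We also settle the problem, left open by Bizyaev, Borisov, Kozlov and Mamaev, of a mass oscillating transversally to the blade. We find the exact set of parameters for which acceleration occurs, the growth laws, the limit of the reaction force, and the asymptotic path of the sleigh.
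\end{abstract}

\maketitle

\section*{Introduction}

The Chaplygin sleigh is a rigid body sliding on a horizontal plane, with a blade that prevents one of its points from moving sideways. Left to itself, it conserves energy and typically tends to uniform motion along a line~\cite{Car}. If masses mounted on the sleigh are made to move periodically, energy is no longer conserved, and a small oscillation may drive the sleigh to arbitrarily high speed. This effect is known as nonholonomic Fermi acceleration.

The effect was explored in~\cite{BBM,BBK} for a point mass oscillating transversally to the blade. Simulations showed momentum growing like $t^{1/3}$ for some parameters, and bounded chaotic motion for others. In~\cite{BBM}, deciding where in the full parameter space acceleration is possible is listed as an open problem. Bizyaev, Borisov, Kozlov and Mamaev~\cite[Section~1]{BBKM} raise the question of unbounded motions for a general mass distribution. For the transversal oscillator, they record that acceleration has not been proved, that the behaviour of the reaction force is unknown, and that directed motion has been seen numerically. This paper answers these questions for the transversal oscillator and treats generic periodic mass motions as well.

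{\em Contributions of this paper.} Let $c_1(t)$ be the coordinate of the centre of mass along the blade, measured from the contact point. We prove three main results. Theorem~\ref{thm:1} concerns the case in which $c_1$ never vanishes. It characterizes acceleration in terms of an integer $n$ and a real number $d$, both computed by quadratures. The momentum of an accelerating motion grows like $t^{1/(n+1)}$, with $n=1$ generically, and the reaction force stays bounded. Theorem~\ref{thm:2} concerns the case in which $c_1$ changes sign. Here a different mechanism makes the momentum grow like $t^2/\log t$. Theorem~\ref{thm:3} gives the sharp acceleration threshold for the transversal oscillator, and shows that in two explicit parameter regions {\em every} motion accelerates. In Section~\ref{sec:plane} we prove that the accelerating motions of this oscillator follow a straight line, with a lateral oscillation that we compute.

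{\em Related work.} The closest rigorous result is in~\cite[Theorems~1 and~2]{BBKM}, where the $t^{1/3}$ law and the boundedness of the reaction are proved for a balanced rotor. For that system the mass distribution is constant and the momentum is monotone, which is not the case here. The case $c_1\equiv0$ reduces to linear equations and is solved in~\cite{BBM}. For the transversal oscillator, the exponent $1/3$ was obtained by averaging in~\cite{BBK}, and the quadratic function $F$ used below comes from~\cite{BBM}. An unbalanced rotor is studied in~\cite{BBM2}, and an acceleration criterion for a related vehicle, the roller racer, is given in~\cite{BM}.

Our analysis draws on classical ideas: slow manifolds~\cite{Tik}, averaging~\cite{BogMit}, Wa\.zewski's topological argument~\cite{Waz}, and slow passage through an exchange of stability~\cite{Hab}. We prove all the estimates that we need.

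{\em Relevance for locomotion.} A real blade or wheel slips when the lateral reaction becomes too large. As pointed out in~\cite{BBKM}, the practically useful regimes are therefore those with bounded reaction. Our results show that, generically, these are exactly the regimes in which $c_1$ keeps its sign.

{\em Notation.} We write $\langle f\rangle$ for the mean of a periodic function $f$. The relation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ lies between two positive constants. The letter $C$ denotes positive constants that may change from line to line.

\section{Introductory example}\label{sec:example}

Consider a sleigh of total mass $m$, with a body frame centred at the contact point whose first axis is along the blade. The centre of mass of the platform lies on this axis. A point of mass $\mu m$, $0<\mu<1$, has position $(a,b\sin t)$, with $b\neq0$. The centre of mass of the whole system is then $(c,\mu b\sin t)$ for a constant $c$. We assume $c\ne0$, and orient the frame so that $c>0$.

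Let $I_0$ be the moment of inertia of the system about the contact point at $t=0$. Define
\[
A=\frac ac,\quad \epsilon=\frac{\mu b}{c},\quad \nu=\frac{\mu}{1-\mu},\quad
J_0=\frac{I_0}{mc^2},\quad J_1=\frac{\epsilon^2}{\nu},\quad A_*=J_0+\frac34J_1,
\]
and let $\eta=\epsilon\cos t$ and $J=J_0+J_1\sin^2t$. The platform has a positive moment of inertia about its own centre of mass, so the parallel axis theorem gives
\begin{equation}\label{eq:physical}
J_0>1+\nu(A-1)^2 .
\end{equation}
Let $\omega$ be the angular velocity, let $mcP$ be the momentum along the blade, and set $L=J\omega+A\eta$. The equations of motion, a special case of~\eqref{eq:model} below, are
\begin{equation}\label{eq:osc}
\dot P=\omega(\omega+\eta),\qquad \dot L=-P\omega .
\end{equation}
They imply
\begin{equation}\label{eq:F}
A\dot P=\omega L+(A-J)\omega^2,\qquad \dot F=2(A-J)P\omega^2,\quad F:=AP^2+L^2 .
\end{equation}
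The behaviour of~\eqref{eq:osc} will turn out to fall into four cases.

{\bf Case 1:} $A<0$. The oscillating mass and the centre of mass are on opposite sides of the contact point. Every motion accelerates, with $P\asymp t^{1/3}$.

{\bf Case 2:} $0\le A<A_*$. Almost no motion accelerates. If $A\neq0$, there are nonetheless exceptional motions with $P\to-\infty$.

{\bf Case 3:} $A=A_*$. An open set of motions accelerates, at the slower rate $P\asymp t^{1/5}$.

{\bf Case 4:} $A>A_*$. An open set of motions accelerates with $P\asymp t^{1/3}$. If $A\geq J_0+J_1$, all motions do.

Each case is compatible with~\eqref{eq:physical}. The example leads to three questions about an arbitrary periodic mass motion.
\begin{enumerate}[Q1]
\item Which mass motions can accelerate the sleigh?
\item How fast does the energy grow?
\item What happens to the reaction force and to the path of the sleigh?
\end{enumerate}

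\section{Preliminaries on the Sleigh with Moving Masses}\label{sec:prelim}

We use the model of~\cite[Section~1]{BBKM}. In the body frame, let $(c_1,c_2)$ be the centre of mass, let $I+mc_2^2$ be the moment of inertia about the contact point, and let $k$ be the angular momentum, about that point, of the masses in their motion relative to the platform. The functions $c_1,c_2,I,k$ are smooth and $T$-periodic, and $I>mc_1^2$. Set $h=\dot k+mc_2\ddot c_1$. The momentum $p$ along the blade and the angular velocity $\omega$ satisfy
\begin{equation}\label{eq:model}
\dot p=m\omega(c_1\omega+\dot c_2),\qquad
\frac{d}{dt}(I\omega)=-c_1p\,\omega+mc_1\dot c_1\omega-h .
\end{equation}
The velocity of the contact point and the lateral reaction force are
\begin{equation}\label{eq:vN}
v=\frac pm+c_2\omega-\dot c_1,\qquad N=\omega p+m\frac{d}{dt}(c_1\omega+\dot c_2).
\end{equation}
In Section~\ref{sec:example} we have $c_1=c$, $\dot c_2=c\eta$, $I=mc^2J$ and $k=mc^2A\eta$.

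In terms of $u=\sqrt{mI}\,\omega$, system~\eqref{eq:model} becomes
\begin{equation}\label{eq:sys}
\dot p=\gamma u^2+\beta u,\qquad \dot u=-\gamma pu+\delta u+g,
\end{equation}
where
\[
\gamma=\frac{c_1}{I},\qquad \beta=\dot c_2\sqrt{\frac mI},\qquad
\delta=\frac{2mc_1\dot c_1-\dot I}{2I},\qquad g=-h\sqrt{\frac mI}.
\]
Let $r=(p^2+u^2)^{1/2}$. The kinetic energy is $r^2/(2m)+O(r+1)$. We have
\begin{equation}\label{eq:r}
r\dot r=u(\beta p+\delta u+g),\qquad\text{so}\qquad |\dot r|\le C|u|\le Cr\quad\text{for } r\ge1 .
\end{equation}
In particular, solutions exist for all time.

Two substitutions preserve the form of~\eqref{eq:sys}. The {\bf reflection} $p\mapsto-p$ changes the signs of $\gamma$ and $\beta$. It lets us assume $c_1>0$ whenever $c_1$ has no zeros. The {\bf time reversal} $(t,p)\mapsto(-t,-p)$ replaces the coefficients by $(\gamma,\beta,-\delta,-g)(-t)$.

Suppose $c_1>0$, and consider formal series in $p^{-1}$ with smooth $T$-periodic coefficients. There is a unique series $W=\sum_{j\ge1}w_j(t)p^{-j}$ such that
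\begin{equation}\label{eq:W}
\partial_tW+G\,\partial_pW=-\gamma pW+\delta W+g,\qquad G:=\gamma W^2+\beta W .
\end{equation}
Indeed, $w_1=g/\gamma$, and the coefficient of $p^{-j}$ in~\eqref{eq:W} expresses $\gamma w_{j+1}$ in terms of $w_1,\dots,w_j$. Let $D=\partial_t+G\,\partial_p$.

\begin{definition}\label{def:drift}
System~\eqref{eq:sys} has {\bf drift} $(n,d)$, where $n\ge1$ and $d$ is a nonzero constant, if some series $q=p+O(p^{-1})$ satisfies
\begin{equation}\label{eq:q}
Dq=d\,p^{-n}+O(p^{-n-1}).
\end{equation}
\end{definition}

To compute the drift, start from $q=p$. If $Dq=f(t)p^{-j}+O(p^{-j-1})$, subtract $\tilde f(t)p^{-j}$ from $q$, where $\tilde f$ is a primitive of $f-\langle f\rangle$. The new series satisfies $Dq=\langle f\rangle p^{-j}+O(p^{-j-1})$. If $\langle f\rangle\ne0$ we have found the drift, and otherwise we repeat. If the procedure never stops, then~\eqref{eq:q} can be achieved with $d=0$ for every $n$, and we call the system {\bf driftless}. The first mean encountered is
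\begin{equation}\label{eq:d1}
d_1=\Big\langle\frac{\beta g}{\gamma}\Big\rangle=-m\Big\langle\frac{\dot c_2\,h}{c_1}\Big\rangle .
\end{equation}

\section{Main Results}\label{sec:main}

We first make precise what is meant by acceleration.

\begin{definition}
A solution of~\eqref{eq:sys} is a {\bf runaway} if $r(t)\to\infty$ as $t\to+\infty$. When $c_1>0$, a runaway is {\bf forward} if $p\to+\infty$, and {\bf backward} if $p\to-\infty$.
\end{definition}

{\bf Acceleration Problem (AP).} {\em Find necessary and sufficient conditions for the existence of runaways, and determine their asymptotic behaviour.}

\begin{theorem}[{\bf Solution to AP - Part 1}]\label{thm:1}
Suppose that $c_1>0$ and that~\eqref{eq:sys} has drift $(n,d)$. There exists $R>0$ such that the following hold.
\begin{enumerate}[(i)]
\item Every runaway is forward or backward, and satisfies
\[
p(t)^{n+1}\sim(n+1)\,d\,t,\qquad N=m\ddot c_2-\frac{h}{c_1}+O(|p|^{-1}).
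\]
\item Forward runaways exist if and only if $d>0$. In that case, their initial conditions form an open set containing $\{p\ge R\}$.
\item Backward runaways exist if and only if $(-1)^{n+1}d>0$. Their initial conditions form a set of measure zero.
\item Every other solution satisfies $\liminf_{t\to\infty}r\le R$. Unless $n$ is even and $d<0$, it also satisfies $\limsup_{t\to\infty}r\le R$.
\end{enumerate}
If $c_1>0$ and the system is driftless, then $r=O(t^\alpha)$ for every solution and every $\alpha>0$. If $c_1>0$ and $h\equiv0$, all solutions are bounded.
\end{theorem}

Next, suppose that $c_1$ has zeros, all of them simple. Let $\tau_1,\dots,\tau_l$ be the zeros in one period, and define the {\bf gain}
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{j=1}^l\Gamma_j,\qquad
\Gamma_j=-\frac{\dot I(\tau_j)}{\sqrt{3\,I(\tau_j)\,|\dot c_1(\tau_j)|}} .
\end{equation}

\begin{theorem}[{\bf Solution to AP - Part 2}]\label{thm:2}
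Suppose that $h(\tau_j)\neq0$ for all $j$ and that $\Gamma\ne0$. There exists $R>0$ such that the following hold.
\begin{enumerate}[(i)]
\item If $\Gamma>0$, every solution that reaches $\{r\ge R\}$ is a runaway. Along every runaway, $N$ is unbounded and
\[
r(t)\sim\frac{\Gamma^2}{8T^2}\,\frac{t^2}{\log t}.
\]
\item If $\Gamma<0$, every solution satisfies $\limsup_{t\to\infty}r\le R$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:1} with $n=1$ and Theorem~\ref{thm:2} together cover an open and dense set of quadruples $(c_1,c_2,I,k)$ in the $C^\infty$ topology. Indeed, a small perturbation makes all zeros of $c_1$ simple. If there are none, we achieve $d_1\ne0$ by perturbing $c_2$ and then $k$. Otherwise, we achieve $h(\tau_j)\neq0$ and $\Gamma\neq0$ by perturbing $k$ and $I$. Thus the generic growth laws for the energy are $t$ and $t^4/\log^2t$.
\end{remark}

The transversal oscillator is not generic, since $d_1=0$ for it.

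\begin{theorem}[{\bf Solution to AP - Part 3}]\label{thm:3}
System~\eqref{eq:osc} has forward runaways if and only if $A<0$ or $A\ge A_*$. More precisely:
\begin{enumerate}[(i)]
\item If $A<0$ or $A\ge A_*$, every solution with $P(0)$ sufficiently large is a forward runaway, and so is every solution that is unbounded for $t\ge0$.
\item If $A<0$ or $A\ge J_0+J_1$, every solution is a forward runaway.
\item If $0<A<A_*$, runaways exist, they are all backward, and their initial conditions have measure zero. If $A=0$, all solutions are bounded.
\item Along every runaway, $N=mc(1-A)\dot\eta+O(|P|^{-1})$ and
\begin{align*}
P^3&\sim\tfrac32\,\epsilon^2A(A-A_*)\,t &&\text{if } A\ne A_*,\\
P^5&\sim5\epsilon^2AJ_1\Big(\frac{J_0^2}{4}+\frac{15J_0J_1}{16}+\frac{63J_1^2}{128}+\frac{\epsilon^2A}{64}\Big)\,t &&\text{if } A=A_* .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
In physical parameters, the criterion of Theorem~\ref{thm:3} is
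\[
ac<0\qquad\text{or}\qquad mac\ \ge\ I_0+\tfrac34\,m\mu(1-\mu)b^2 .
\]
The numerically based criterion printed as (1.9) in the arXiv version of~\cite{BBKM} reads, in our notation, $ac<0$ or $mac<I_0$. Part~(ii) proves the first alternative. Part~(iii) shows that the second has to be corrected: for $0<mac<I_0$, only a null set of motions accelerates.
\end{remark}

\begin{remark}
Two finer questions about~\eqref{eq:osc} are not decided here. One is whether bounded motions coexist with runaways when $A_*\le A<J_0+J_1$. The other is whether, for $0<A<A_*$, a motion can be unbounded without being a runaway.
\end{remark}

{\sc Outline of proofs of Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}.}
\begin{enumerate}[Step 1]
\item In Lemma~\ref{lem:turn} we show that, at high energy, a solution lies in the strip $|u|\le1$ except during a fast turn that reverses the sign of $p$.
\item In Lemma~\ref{lem:strip} we show that the formal drift governs the motion in the strip. This gives Theorem~\ref{thm:1}.
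\item In Lemma~\ref{lem:cross} we show that a zero of $c_1$ triggers a turn, and we compute the resulting change of energy. This gives Theorem~\ref{thm:2}.
\item In Propositions~\ref{prop:drift} and~\ref{prop:global} we compute the drift of~\eqref{eq:osc} and exclude bounded solutions by means of integrating factors. This gives Theorem~\ref{thm:3}.
\end{enumerate}

\section{Dynamics at High Energy}\label{sec:high}

We divide the region $r>1$ into the sets
\[
S_\pm=\{\pm p>0,\ |u|\le1\},\qquad U=\{|u|>1\}.
\]
Where $|u|\ge1$, define $s$ by $p=r\tanh s$ and $|u|=r\sech s$. Differentiating $\sinh s=p/|u|$ gives
\begin{equation}\label{eq:s}
\dot s=\gamma r+\frac{\beta u-\delta p-gp/u}{r}=\gamma r+O(1).
\end{equation}

\begin{lemma}\label{lem:turn}
For each $\gamma_0>0$ there are constants $R_0,C$ with the following property. On a time interval where $\gamma\ge\gamma_0$ and $r\ge R_0$, a solution visits $S_-$, $U$, $S_+$ in this order, each during one possibly empty subinterval. During the visit to $U$, the value of $r$ varies by at most $C$, and the visit lasts at most $C(\log r)/r$.
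\end{lemma}

\begin{proof}
On $|u|=1$ we have $u\dot u=-\gamma p+O(1)$. For large $R_0$, solutions therefore cross these lines transversally, from $S_-$ to $U$ and from $U$ to $S_+$. In $U$, equations~\eqref{eq:s} and~\eqref{eq:r} give $\dot s\ge\gamma_0r/2$ and $|dr/ds|\le C\sech s$. Since $\sech$ is integrable, the variation of $r$ is bounded. The time bound follows from $|s|\le\log(2r)$.
\end{proof}

\begin{lemma}\label{lem:strip}
Suppose that $c_1>0$. Let $W_K=\sum_{j=1}^Kw_jp^{-j}$ and $z=u-W_K(t,p)$. Along a solution in $S_\pm$ with $|p|$ sufficiently large, depending on $K$, we have almost everywhere
\begin{equation}\label{eq:z}
\pm\frac{d}{dt}|z|\le-|z|+C|p|^{-K}.
\end{equation}
If~\eqref{eq:q} holds, possibly with $d=0$, and the solution stays in $S_\pm$ with $|p|$ sufficiently large during $[t_0,t_1]$, then
\begin{equation}\label{eq:main}
\Big|p(t_1)-p(t_0)-d\int_{t_0}^{t_1}p^{-n}\,dt\Big|\le C+C\int_{t_0}^{t_1}|p|^{-n-1}\,dt .
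\end{equation}
If $h\equiv0$, then $|p(t_1)-p(t_0)|\le C$. The constants do not depend on the solution or on the interval.
\end{lemma}

\begin{proof}
Let $G_K=\gamma W_K^2+\beta W_K$. In the strips,
\[
\dot p=G_K+\big(\gamma(u+W_K)+\beta\big)z=G_K+O(|z|).
\]
The function $W_K$ satisfies~\eqref{eq:W} up to an error $O(|p|^{-K})$. Subtracting this relation from the equation for $u$ gives
\[
\dot z=-(\gamma p+O(1))\,z+O(|p|^{-K}),
\]
which implies~\eqref{eq:z}. Since $z$ is bounded, integrating~\eqref{eq:z} yields
\[
\int_{t_0}^{t_1}|z|\,dt\le C+C\int_{t_0}^{t_1}|p|^{-K}dt .
\]
Take $K=n+1$, and truncate $q$ after the term in $p^{-n}$. Then $q=p+O(|p|^{-1})$, and along the solution
\[
\dot q=d\,p^{-n}+O(|p|^{-n-1})+O(|z|).
\]
Integration gives~\eqref{eq:main}. If $h\equiv0$, then $W=0$ solves~\eqref{eq:W} exactly, so~\eqref{eq:z} holds for $z=u$ without its last term. Hence $\int|u|\,dt\le C$, while $|\dot p|\le C|u|$.
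\end{proof}

We now turn to the zeros of $c_1$. At a time when $\gamma\ne0$, call a state with $|u|\le1$ {\bf stable} if $\gamma p>0$, and {\bf unstable} if $\gamma p<0$.

\begin{lemma}\label{lem:cross}
Let $\tau_j\in(t_-,t_+)$ be the only zero of $c_1$ in $[t_-,t_+]$. Assume that it is simple and that $h(\tau_j)\neq0$. Consider solutions that are stable at $t_-$, with $\rho:=r(t_-)\to\infty$. For large $\rho$ they are stable at $t_+$ and, uniformly,
\begin{equation}\label{eq:kick}
r(t_+)=\rho+(\Gamma_j+o(1))\sqrt{\frac{\rho}{\log\rho}} .
\end{equation}
Moreover, $r\sim\rho$ throughout $[t_-,t_+]$, and $|p|=|u|$ at some time in this interval.
\end{lemma}

\begin{proof}
After a time shift and possibly a reflection, $\tau_j=0$, $\lambda:=-\dot\gamma(0)>0$ and $p(t_-)>0$. Put
\[
\psi(t)=-\int_0^t\gamma=\frac{\lambda t^2}{2}+O(t^3),\qquad
\tau=\sqrt{\frac{\log\rho}{\lambda\rho}} .
\]
Note that $-\gamma(t)/t\asymp1$ on $[t_-,t_+]$. We follow the solution through three phases.

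{\em Loss of stability.} Let $t_1$ be the first time at which $|u|=2$, or $t_1=t_+$ if there is none. Up to $t_1$, the derivative $\dot p$ is bounded, so $p=\rho+O(1)$. The equation for $u$ is linear in $u$, with propagator
\[
\exp\int_{t'}^t(\delta-\gamma p)=\exp\big(\rho\psi(t)-\rho\psi(t')+O(|t-t'|)\big).
\]
For $t\le0$ and large $\rho$, the propagator from $t_-$ to $t$ is at most $1$. Also, $\psi(t')-\psi(t)\ge(t-t')^2/C$ for $t'\le t\le0$. Variation of constants gives $|u(t)|\le1+O(\rho^{-1/2})$ for $t\le0$, and so $t_1>0$.

For $0\le t\le t_1$, variation of constants gives
\[
u(t)=e^{\rho\psi(t)+O(1)}\Big(O(e^{-\rho/C})+\int_{t_-}^tg(t')\,e^{-\rho\psi(t')+O(|t'|)}\,dt'\Big).
\]
Since $g(0)\ne0$, Laplace's method shows that the integral has absolute value $\asymp\rho^{-1/2}$, uniformly in $t\ge0$. Hence $|u(t)|\asymp\rho^{-1/2}e^{\rho\psi(t)}$. It follows that $t_1<t_+$ and $\rho\psi(t_1)=\frac12\log\rho+O(1)$. Thus $t_1\sim\tau$ and $r(t_1)=\rho+O(1)$.

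{\em The turn.} On $[t_1,3\tau]$ we have $r\sim\rho$, by~\eqref{eq:r}. As long as $|u|\ge1$, equation~\eqref{eq:s} gives $\dot s=-\lambda\rho t\,(1+o(1))$. Since $s(t_1)=\log\rho+O(1)$,
\begin{equation}\label{eq:sprofile}
s(t)=\tfrac12\big(3-t^2/\tau^2+o(1)\big)\log\rho .
\end{equation}
While $|s|\le s(t_1)$, we have $|u|=r\sech s\ge2-o(1)$. Therefore $|u|$ first equals $1$ when $s=-\log\rho+O(1)$, which happens at a time $t_2\sim\sqrt5\,\tau$. On the way, $s$ passes through a value at which $|p|=|u|$.

Let $\Lambda=\sqrt3\,\lambda\rho\tau=\sqrt{3\lambda\rho\log\rho}$. By~\eqref{eq:r}, with $\pm$ the sign of $u$ on $[t_1,t_2]$,
\[
\Lambda\log\frac{r(t_2)}{r(t_1)}=\int_{s(t_2)}^{s(t_1)}
\Big(\delta\sech^2s\pm\beta\sech s\tanh s\pm\frac gr\sech s\Big)\frac{\Lambda}{|\dot s|}\,ds .
\]
The factor $\Lambda/|\dot s|\sim\sqrt3\,\tau/t$ is bounded. By~\eqref{eq:sprofile}, it tends to $1$ for each fixed $s$. Since $\sech s\tanh s$ is odd, dominated convergence shows that the integral tends to $2\delta(0)$. Finally, $2\delta(0)=-\dot I(0)/I(0)$ and $\lambda=|\dot c_1(0)|/I(0)$, so $2\delta(0)/\sqrt{3\lambda}=\Gamma_j$. This proves~\eqref{eq:kick} with $t_2$ in place of $t_+$.

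{\em Relaxation.} For $t\in[t_2,t_+]$, as long as $|u|\le1$, we have $p=p(t_2)+O(1)\sim-\rho$. Hence $\gamma p\ge\rho\tau/C\to\infty$, and the solution cannot cross $|u|=1$ outwards. It is therefore stable at $t_+$, and $r(t_+)=r(t_2)+O(1)$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\sigma_\pm=\sgn\big((\pm1)^{n+1}d\big)$. By Lemmas~\ref{lem:turn} and~\ref{lem:strip}, there are constants $R_1,C_1$ such that the following hold while $r\ge R_1$. The sets $S_-,U,S_+$ are visited in this order. In $U$, the value of $r$ varies by at most $C_1$. For $t_0\le t_1$ within a visit to $S_\pm$,
\begin{equation}\label{eq:mono}
\sigma_\pm\big(r(t_1)-r(t_0)\big)\ge\frac{|d|}{2}\int_{t_0}^{t_1}|p|^{-n}dt-C_1 .
\end{equation}
We may also assume that $\delta-\gamma p\ge1$ on $S_-\cap\{r\ge R_1\}$. Put $R=R_1+4C_1$.

(i) Consider any solution with $r\ge R_1$ for all large $t$. From some time $t_0$ on, it stays in one strip $S_\pm$. Let $H(t)=\int_{t_0}^t|p|^{-n}$. If $H$ were bounded, then $p$ would be bounded by~\eqref{eq:main}, and $H$ would diverge. So $H\to\infty$. Now~\eqref{eq:mono} forces $\sigma_\pm=1$ and $|p|\to\infty$, so the solution is a runaway.

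By~\eqref{eq:main}, $|p|\sim|d|H$. Hence $H^n\dot H\to|d|^{-n}$, which gives $|p|^{n+1}\sim(n+1)|d|t$. Since $\sigma_\pm=1$, this is the stated law.

The last term of~\eqref{eq:z} is now $O(t^{-K/(n+1)})$. Integrate~\eqref{eq:z} forwards in the case of $S_+$. In the case of $S_-$, integrate it from $t$ to $\infty$, using that $z$ is bounded. Either way,
\begin{equation}\label{eq:allorders}
u=W_K(t,p)+O(|p|^{-K})\qquad\text{for every }K .
\end{equation}
In particular $\gamma pu=g+O(|p|^{-1})$. Thus $\omega p=-h/c_1+O(|p|^{-1})$, and both $\omega$ and $\dot\omega$ are $O(|p|^{-1})$. The formula for $N$ follows from~\eqref{eq:vN}.

(ii) We have just seen that $\sigma_+=1$ is necessary. Suppose that $\sigma_+=1$ and $p(t_0)\ge R$. The solution is then in $U\cup S_+$, and it satisfies $r\ge R-2C_1>R_1$ for as long as $r\ge R_1$, hence forever. So it is a forward runaway. Consequently, a solution is a forward runaway exactly when $p>R$ at some time, which is an open condition.

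(iii) Again $\sigma_-=1$ is necessary. Suppose it holds, and consider the initial conditions $p=-R$, $|u|\le1$. By~\eqref{eq:mono}, these solutions can leave $S_-\cap\{r\ge R_1\}$ only through $u=1$ or $u=-1$, and they do so transversally. The two kinds of exit define disjoint, relatively open subsets of the initial segment, each containing an endpoint. By connectedness, some solution never leaves. It is a backward runaway.

Fix integers $t_0$ and $M$. Let $\mathcal B$ be the set of states at time $t_0$, with $|p|\le M$, whose solutions stay in $S_-\cap\{r\ge R_1\}$ afterwards. The divergence of~\eqref{eq:sys} is $\delta-\gamma p\ge1$ there, so the area of the image of $\mathcal B$ at time $t$ is at least $e^{t-t_0}$ times that of $\mathcal B$. But this image lies in the rectangle $|u|\le1$, $|p|\le M+C(t-t_0)$. Hence $\mathcal B$ has measure zero. Every backward runaway passes through one of these countably many sets.

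(iv) By the proof of~(i), a solution that is not a runaway has $r<R_1$ at arbitrarily large times. Consider an interval on which $r\ge R_1$, with equality at both ends, and let $t$ belong to it. The excluded case is $\sigma_-=1$, $\sigma_+=-1$. In the remaining cases we use~\eqref{eq:mono} as follows. If $\sigma_-=\sigma_+=-1$, we compare $r(t)$ with the value at the left end. If $\sigma_-=\sigma_+=1$, we compare it with the value at the right end. If $\sigma_-=-1$ and $\sigma_+=1$, we use the left end when the state is in $S_-$, and the right end otherwise. In each case $r(t)\le R_1+3C_1$.

Finally, suppose that the system is driftless. Fix $n$, and let $r(t)$ be large. Apply Lemma~\ref{lem:turn} and~\eqref{eq:main}, with $d=0$, starting from the last earlier time at which $r$ equalled $r(t)/2$. This gives $r(t)\le C+Ct\,r(t)^{-n-1}$, so $r=O(t^{1/(n+2)})$. If $h\equiv0$, the two lemmas show that $r$ varies by a bounded amount on any interval where it is large.
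\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Extend the sequences $\tau_j$ and $\Gamma_j$ periodically, and let $\theta_j$ be the midpoint of $[\tau_{j-1},\tau_j]$. Call the step $[\theta_j,\theta_{j+1}]$ {\em regular} if the solution is stable at both ends or unstable at both ends. Let $\Phi=\sqrt{r\log r}$.

On a regular step with $r$ large,
\begin{equation}\label{eq:Phi}
\Phi(\theta_{j+1})-\Phi(\theta_j)=\tfrac12\Gamma_j+o(1).
\end{equation}
For stable ends, this is~\eqref{eq:kick}. For unstable ends, apply Lemma~\ref{lem:cross} after time reversal. Time reversal exchanges stable and unstable states and changes the sign of $\delta$, hence of $\Gamma_j$, so~\eqref{eq:Phi} holds again.

If $r$ is large and the solution is not unstable at $\theta_j$, then Lemma~\ref{lem:turn} shows that it is stable at $(\theta_j+\tau_j)/2$. By Lemma~\ref{lem:cross}, it is then stable at $\theta_{j+1}$. Thus, on a time interval where $r\ge R_1$ with $R_1$ large, all but at most two of the complete steps are regular. On the irregular steps and on the incomplete steps at the two ends, $\Phi$ changes by a bounded factor, by~\eqref{eq:r}.

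Take $R_1$ so large that the errors in~\eqref{eq:Phi} add up to at most $|\Gamma|/4$ over a period. If $r\ge R_1$ on $[t_0,t_1]$, we obtain
\begin{align*}
\Phi(t_1)&\ge C^{-1}\big(\Phi(t_0)+t_1-t_0\big)-C&&\text{if }\Gamma>0,\\
\Phi(t_0)&\ge C^{-1}\big(\Phi(t_1)+t_1-t_0\big)-C&&\text{if }\Gamma<0 .
\end{align*}
The second inequality shows that every solution reaches $\{r\le R_1\}$ and afterwards stays in a fixed disc. This proves~(ii).

The first inequality shows that a solution with $r(t_0)$ large enough never returns to $r=R_1$ and is a runaway. Along any runaway, all late steps are regular, so~\eqref{eq:Phi} gives $\Phi(\theta_j)\sim\Gamma\theta_j/(2T)$. Since $r\sim r(\theta_j)$ on each such step, $r\log r\sim\Gamma^2t^2/(4T^2)$. Then $\log r\sim2\log t$, and the growth law follows.

By~\eqref{eq:model} and~\eqref{eq:vN}, $N=(1-mc_1^2/I)\,\omega p+O(r)$. Each late step contains a time at which $|p|=|u|$, and there $|N|\asymp r^2$.
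\end{proof}

It remains to treat the transversal oscillator. We compute its drift in the variable $P=p/(mc)$, which only rescales $d$ by a positive factor.

\begin{proposition}\label{prop:drift}
If $A\ne0,A_*$, system~\eqref{eq:osc} has drift $\big(2,\frac12\epsilon^2A(A-A_*)\big)$. If $A=A_*$, it has drift $(4,d)$, where
\[
d=\epsilon^2AJ_1\Big(\frac{J_0^2}{4}+\frac{15J_0J_1}{16}+\frac{63J_1^2}{128}+\frac{\epsilon^2A}{64}\Big)>0 .
\]
\end{proposition}

\begin{proof}
Substituting $u=W$ turns $\omega$ and $L$ into formal series satisfying~\eqref{eq:osc} and~\eqref{eq:F}, with $D$ in place of $d/dt$. Define
\[
Q=P\Big(1+\frac{L^2}{AP^2}\Big)^{1/2}=P+O(P^{-1}),
\]
so that $F=AQ^2$. Put $\ell=A\eta$. Since $\omega=-DL/P$, we have
\[
DQ=\frac{(A-J)(DL)^2}{APQ},\qquad L=\ell-\frac{J\,DL}{P},\qquad
\frac1P=\frac1Q+\frac{\ell^2}{2AQ^3}+O(Q^{-4}).
\]
In particular $DQ=O(Q^{-2})$. Iterating the second identity, with $\ell_1=J\dot\ell$ and $\ell_2=J\dot\ell_1$, gives
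\[
DL=\dot\ell-\dot\ell_1Q^{-1}+\dot\ell_2Q^{-2}+O(Q^{-3}).
\]
Hence $DQ=f_2Q^{-2}+f_3Q^{-3}+f_4Q^{-4}+O(Q^{-5})$, where
\begin{gather*}
Af_2=(A-J)\dot\ell^2,\qquad Af_3=-2(A-J)\dot\ell\dot\ell_1,\\
Af_4=(A-J)\Big(\dot\ell_1^2+2\dot\ell\dot\ell_2+\frac{\ell^2\dot\ell^2}{2A}\Big).
\end{gather*}
Let $\tilde f_j$ be a primitive of $f_j-\langle f_j\rangle$, and set $q=Q-\sum_{j=2}^4\tilde f_jQ^{-j}$. Then
\[
Dq=\sum_{j=2}^4\langle f_j\rangle Q^{-j}+O(Q^{-5}).
\]

Write $x=\sin t$ and $\ell_0=A\epsilon$. Then
\[
\dot\ell=-\ell_0x,\qquad \dot\ell_1=-\ell_0(J_0+3J_1x^2)\cos t .
\]
From $\langle x^2\rangle=\frac12$ and $\langle x^4\rangle=\frac38$ we get $\langle f_2\rangle=\frac12\epsilon^2A(A-A_*)$. The function $f_3$ is a polynomial in $x$ multiplied by $\cos t$, so $\langle f_3\rangle=0$.

Now let $A=A_*$, so that $A-J=J_1(\frac34-x^2)$. For $j=0,1,2,3$, the means $\langle x^{2j}\cos^2t\rangle$ are $\frac12,\frac18,\frac1{16},\frac5{128}$. Using them, and integrating by parts in the second line, we find
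\begin{align*}
\langle(A-J)\dot\ell_1^2\rangle&=J_1\ell_0^2\Big(\frac{J_0^2}{4}+\frac{3J_0J_1}{16}+\frac{9J_1^2}{128}\Big),\\
2\langle(A-J)\dot\ell\dot\ell_2\rangle&=-2J_1\ell_0^2\big\langle(\tfrac34-3x^2)\,J\,(J_0+3J_1x^2)\cos^2t\big\rangle\\
&=J_1\ell_0^2\Big(\frac{3J_0J_1}{4}+\frac{27J_1^2}{64}\Big),\\
\langle(A-J)\ell^2\dot\ell^2\rangle&=\frac{J_1\ell_0^4}{32}.
\end{align*}
These give $\langle f_4\rangle=d$.
\end{proof}

\begin{proposition}\label{prop:global}
If $A<0$ or $A\ge J_0+J_1$, no solution of~\eqref{eq:osc} is bounded for $t\ge0$.
\end{proposition}

\begin{proof}
Suppose otherwise. Then the flow of~\eqref{eq:osc} in the variables $(t\bmod2\pi,P,L)$ has a compact minimal set $\mathcal M$. This set is connected and all its points are recurrent. We make three observations.

First, $\omega$ cannot vanish on a time interval, since $L=A\eta$ would then be constant there.

Second, no continuous function on $\mathcal M$ is strictly monotone along solutions. In both parameter ranges $A-J$ does not change sign and has at most isolated zeros. By~\eqref{eq:F}, we therefore reach a contradiction if $P$ has no zero on $\mathcal M$.

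Third, let $Z$ be a smooth real function satisfying $\dot Z=f_0Z+f_1$ along solutions, where $f_0,f_1$ are continuous, $f_1\ge0$, and $f_1$ vanishes on no time interval. Then $Z$ has no zero on $\mathcal M$. Indeed, $Z\exp(-\int f_0)$ is strictly increasing. A zero would be preceded by negative values and followed only by positive ones, contradicting recurrence.

Put $\kappa=\sqrt{|A|}$, and define the periodic function
\[
B(t)=\int_0^{\epsilon\sin t}\frac{d\xi}{J_0+\xi^2/\nu},\qquad\text{so that}\qquad \dot B=\frac\eta J .
\]

{\em Case $A<0$.} By~\eqref{eq:osc} and~\eqref{eq:F}, the functions $Z_\pm=\kappa P\pm L$ satisfy
\[
\dot Z_\pm=\mp\frac\omega\kappa Z_\pm+\frac{\kappa^2+J}{\kappa}\,\omega^2 .
\]
Each of them therefore has a constant nonzero sign on $\mathcal M$. If the signs agree, then $P\ne0$ on $\mathcal M$, a contradiction.

If the signs differ, then $0<F=-Z_+Z_-\le L^2$ on $\mathcal M$, so $L$ has a constant nonzero sign. Define
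\[
\chi=\frac1{2\kappa}\log\Big|\frac{Z_+}{Z_-}\Big|-B .
\]
Using $L=J\omega-\kappa^2\eta$ and $L^2/F\ge1$, we obtain
\[
L\dot\chi=\frac1{\kappa^2}\Big(-\omega L+(\kappa^2+J)\,\omega^2\frac{L^2}{F}\Big)-\frac{L\eta}{J}
\ \ge\ \omega^2+\frac{\kappa^2\eta^2}{J}.
\]
So $\chi$ is strictly monotone, again a contradiction.

{\em Case $A\ge J_0+J_1$.} Let $\Theta=\kappa B$. We have $|B|\le|\epsilon|/J_0$ and $\epsilon^2=\nu J_1\le\nu(A-J_0)$. Since $A>J_0>1$, inequality~\eqref{eq:physical} gives
\[
\Theta^2\le\frac{A(J_0-1)}{J_0(A-1)}\cdot\frac{A-J_0}{J_0(A-1)}\le\frac14 ,
\]
because the two factors are positive and add up to $1$.

Set $\zeta=\zeta_1+i\zeta_2=e^{-i\Theta}(\kappa P+iL)$ and $V=(A-J)\omega^2/\kappa\ge0$. From~\eqref{eq:osc}, \eqref{eq:F} and $\omega=L/J-A\dot B$, we get
\begin{equation}\label{eq:zeta}
\dot\zeta=-\frac{iL}{\kappa J}\,\zeta+Ve^{-i\Theta}.
\end{equation}
As $L=\zeta_1\sin\Theta+\zeta_2\cos\Theta$, the real part of this equation is
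\[
\dot\zeta_1=\frac{\zeta_2\sin\Theta}{\kappa J}\,\zeta_1+\Big(\frac{\zeta_2^2}{\kappa J}+V\Big)\cos\Theta .
\]
By the third observation, $\zeta_1\ne0$ on $\mathcal M$. We can thus write $\zeta=\varrho e^{i\vartheta}$ on $\mathcal M$, with $\varrho$ real and nonzero and $|\vartheta|<\pi/2$. Equation~\eqref{eq:zeta} gives
\[
\dot\vartheta=-\Big(\frac{\varrho}{\kappa J}+\frac V\varrho\Big)\sin(\vartheta+\Theta),
\]
and the first factor does not vanish. Where $\vartheta$ attains its maximum or minimum over $\mathcal M$, we have $\dot\vartheta=0$, so $\vartheta=-\Theta$. Hence $|\vartheta|\le\frac12$ and $|\vartheta+\Theta|\le1$ on $\mathcal M$. Therefore $\kappa P=\varrho\cos(\vartheta+\Theta)$ has no zero on $\mathcal M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Here $h=mc^2A\dot\eta$. If $A=0$, then $h\equiv0$ and all solutions are bounded by Theorem~\ref{thm:1}. If $A\ne0$, Proposition~\ref{prop:drift} shows that $n$ is even, and that $d>0$ exactly when $A<0$ or $A\ge A_*$. Parts (i), (iii) and (iv) then follow from Theorem~\ref{thm:1}. Part~(ii) follows from part~(i) and Proposition~\ref{prop:global}.
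\end{proof}

\section{Characterization of Motion on the Plane}\label{sec:plane}

The heading $\varphi$ and the position $(X,Y)$ of the contact point satisfy
\[
\dot\varphi=\omega,\qquad \dot X=v\cos\varphi,\qquad \dot Y=v\sin\varphi .
\]
Call a function $f$ {\bf antiperiodic} if $f(t+T/2)=-f(t)$. Such a function has a unique antiperiodic primitive. Call the mass motion {\bf symmetric} if $c_1$ and $I$ are $T/2$-periodic while $c_2$ and $k$ are antiperiodic. This holds whenever the second half of the cycle is the mirror image of the first, as for the transversal oscillator.

\begin{proposition}\label{prop:path}
Suppose that the mass motion is symmetric, that $c_1>0$, and that~\eqref{eq:sys} has drift $(n,d)$. Along every runaway, $\varphi$ has a finite limit. If the axes of the plane are chosen so that this limit is zero, then
\[
X\sim\frac{n+1}{n+2}\,\frac{t\,p}{m},\qquad Y=Y_\infty+Y_0(t)+O(|p|^{-1}),
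\]
where $Y_\infty$ is a constant and $Y_0$ is the antiperiodic solution of $m\ddot Y_0=-h/c_1$.
\end{proposition}

\begin{proof}
The functions $\gamma,\delta$ are $T/2$-periodic, and $\beta,g$ are antiperiodic. By uniqueness in~\eqref{eq:W}, the coefficients of $W$ are antiperiodic, and those of $G$ are $T/2$-periodic.

Fix a runaway. Let $\mathcal A$ be the set of functions of $t$ having an asymptotic expansion $\sum_{j\ge1}f_j(t)p(t)^{-j}$, to all orders, with smooth antiperiodic coefficients. By~\eqref{eq:allorders}, $\omega\in\mathcal A$, and $\dot p$ has the expansion $G$.

We claim that every $f\in\mathcal A$ has a primitive in $\mathcal A$, whose leading coefficient is a primitive of $f_1$. The formal equation $D\tilde f=\sum f_jp^{-j}$ can be solved recursively with antiperiodic coefficients, since at each step one takes the primitive of an antiperiodic function. If $\tilde f_K$ is the truncation of $\tilde f$ at order $K>n$, then
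\[
f-\frac{d}{dt}\tilde f_K(t,p(t))=O(|p|^{-K-1}).
\]
Since $|p|\asymp t^{1/(n+1)}$, the integral of this error from $t$ to $\infty$ is $O(|p|^{n-K})$. As $K$ is arbitrary, $-\int_t^\infty f$ exists and has the expansion $\tilde f$. This proves the claim.

Applying the claim to $\omega$, whose leading coefficient is $-h/c_1$, shows that $\varphi$ converges. With the stated choice of axes, $\varphi\in\mathcal A$, with leading coefficient $m\dot Y_0$. By~\eqref{eq:vN}, $v$ has an expansion with $T/2$-periodic coefficients and leading term $p/m$. Since the sine is odd, $\dot Y-\dot Y_0\in\mathcal A$. A second application of the claim gives the formula for $Y$. The formula for $X$ follows from $\dot X\sim p/m$ and Theorem~\ref{thm:1}(i).
\end{proof}

\section{Examples}

We apply the results to two kinds of rotor, and then complete the discussion of Section~\ref{sec:example}.

\begin{example}
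For a balanced rotor, $c_1>0$, $c_2$ and $I$ are constant, and $k$ is not. Then $\beta=0$ and $G=(g^2/\gamma)p^{-2}+O(p^{-3})$, so the drift is $(2,m\langle\dot k^2\rangle/c_1)$. Theorem~\ref{thm:1} recovers the growth law of~\cite[Theorem~2]{BBKM}. If $c_2=0$ and $k$ is sinusoidal, Proposition~\ref{prop:path} proves that the contact point approaches an oscillation of constant amplitude about a line. This was found in~\cite[Section~3]{BBKM} by simulation and a leading-order computation.
\end{example}

\begin{example}
Let the centre of mass of the platform be at the contact point, and let a point of mass $\mu m$ move on the circle $(x,y)=(x_0+\cos t,\,y_0+\sin t)$, where $x_0>0$ and $|y_0|>1$. Then $(c_1,c_2)=\mu(x,y)$ and
\[
I=\text{const}+m\mu x^2+m\mu(1-\mu)y^2,\qquad h=m\mu\big(x\ddot y-(1-\mu)y\ddot x\big).
\]
If $x_0>1$, then $c_1>0$, and~\eqref{eq:d1} gives
\[
d_1=-m^2\mu(1-\mu)\,y_0\Big\langle\frac{\cos^2t}{x_0+\cos t}\Big\rangle .
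\]
For $y_0<-1$ there are runaways, with energy growing linearly. For $y_0>1$ all motions are bounded.

If $x_0<1$, then $c_1$ has two simple zeros per period. At both of them $h\neq0$ and $\dot I=-2m\mu(1-\mu)x_0y$, so $\Gamma$ has the sign of $y_0$. The roles of the two sides are now exchanged. For $y_0<-1$ all motions are bounded. For $y_0>1$, every motion of sufficiently high energy is a runaway, with energy growing like $t^4/\log^2t$.
\end{example}

\begin{example}
For the transversal oscillator of Section~\ref{sec:example}, Theorem~\ref{thm:3} establishes Cases 1--4. The mass motion is symmetric, so Proposition~\ref{prop:path} applies as well. Along every runaway the heading converges and, in suitable axes,
\[
N=m\mu b\Big(\frac ac-1\Big)\sin t+o(1),\qquad Y=Y_\infty-\frac{\mu ab}{c}\sin t+o(1).
\]
The distance travelled grows like $t^{4/3}$, except at the threshold $A=A_*$, where it grows like $t^{6/5}$.
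\end{example}

\end{document}
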